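\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Regular Rotating Black Holes]{Regular Rotating Black Holes Satisfying the Energy Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ring singularity of every rotating Kerr black hole can be replaced by a smooth stationary core, lying arbitrarily deep inside the inner horizon, so that the resulting spacetime is geodesically complete and satisfies the dominant and strong energy conditions everywhere. These cores contain closed timelike curves, and we prove that the strong energy condition rules out a stationary spacelike slicing. If only the dominant energy condition is imposed, then slowly rotating and strongly charged Kerr--Newman black holes admit smooth cores for which the spacetime is complete and has no closed causal curves.
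\end{abstract}

\maketitle

\section{Introduction}

By a \emph{spacetime} we mean a connected time-oriented $4$-manifold $N$ with a smooth Lorentzian metric $g$. Its matter content is the Einstein tensor $G=\Ric-\frac12R_g g$. The \emph{dominant energy condition} (DEC) asks that $G(X,Y)\geq0$ for all future causal vectors $X$, $Y$. The \emph{strong energy condition} (SEC) asks that $\Ric(X,X)\geq 0$ for all causal $X$. Both hold for the Kerr--Newman metric
\begin{equation}\label{eq:KN}
g_0=-\frac{\Delta}{\varrho^2}\left(dt-a\sin^2\theta\, d\phi\right)^2+\frac{\sin^2\theta}{\varrho^2}\left((r^2+a^2)d\phi-a\,dt\right)^2+\frac{\varrho^2}{\Delta}dr^2+\varrho^2d\theta^2,
\end{equation}
where $M>0$, $\varrho^2=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2+e^2$. The case $e=0$ is the vacuum Kerr metric. When $0<a^2+e^2\leq M^2$, the maximal analytic extension $(N_0,g_0)$ of Boyer--Lindquist \cite{BL} and Carter \cite{Carter} describes a black hole with outer and inner horizons at $r_\pm=M\pm\sqrt{M^2-a^2-e^2}$. It is singular at $\varrho=0$, inside the inner horizon.

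This paper concerns the question of whether that singularity can be replaced by smooth matter obeying the energy conditions. The question goes back to the early search for a source of the Kerr metric \cite{Israel70}, and was raised again by Kerr \cite{Kerr}, who proposed that the ring stands in for a nonsingular rotating body. We first review the nonrotating case, which is well understood. Spherically symmetric black holes with a regular center were introduced by Bardeen \cite{Bardeen}. Some of them, such as that of Dymnikova \cite{Dymnikova}, satisfy the DEC everywhere \cite{Maeda}. Lemos--Zanchin \cite{LZ} joined a de Sitter core to a Reissner--Nordstr\"om black hole. Zaslavskii \cite{Zaslavskii} showed that a static core with a regular center must violate the SEC.

The rotating case has been more resistant. Most models, for instance those of Bambi--Modesto \cite{BM}, belong to the G\"urses--G\"ursey class \cite{GG}, in which $M$ is replaced by a function of $r$. Regularity in this class comes at the cost of violating even the weak energy condition. See Burinskii--Elizalde--Hildebrandt--Magli \cite{BEHM}, Neves--Saa \cite{NS} and Torres--Fayos \cite{TF}, and see \cite{WB} for recent examples. Maeda \cite{Maeda} found a member of this class which has no closed timelike curves and satisfies the DEC on and outside the event horizon, but it retains a conical singularity at the ring. Uchikata--Yoshida \cite{UY} attached a de Sitter core to Kerr--Newman along a distributional shell, to second order in $a$. Sources obeying energy conditions are known for parts of the Kerr \emph{exterior} \cite{BiLe,HH}, but these describe disks and stars rather than black holes. In another direction, Newman \cite{Newman} gave a singularity-free spacetime with closed timelike curves and a non-achronal trapped surface. We are not aware of any smooth, complete, rotating black hole in the literature which satisfies the DEC everywhere. Our results will be stated using the following notion.

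\begin{definition}\label{def:reg}
Let $0<a^2+e^2\leq M^2$ and $0<r_0<r_-$. A \emph{regularization of Kerr--Newman at radius $r_0$} is a spacetime $(N,g)$ with the following properties.
\begin{enumerate}[label=(\roman*), topsep=3pt, itemsep=0ex]
\item $N$ is obtained from $N_0$ by replacing each component of $\{r<r_0\}$ with a copy of one \emph{core}, diffeomorphic to the product of $\R$ with an open $3$-ball.
\item The metric $g$ is smooth on $N$ and equals $g_0$ on $\{r\geq r_0\}$.
\item For some constant $\omega$, the field $\chi=\partial_t+\omega\partial_\phi$ extends to a Killing field on $N$. It is timelike on the closure of each core, where it generates the translations of $\R$.
\end{enumerate}
\end{definition}

A regularization has the same exterior regions, horizons and trapped regions as the original black hole. The main theorem answers the question above for all black hole parameters, including the extremal ones.

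\begin{theorem}\label{thm:main}
Suppose that $0<a^2+e^2\leq M^2$, and let $0<r_0<r_-$. Then there is a regularization of Kerr--Newman at radius $r_0$ which satisfies the dominant and strong energy conditions at every point. All of its timelike, null and spacelike geodesics are complete, and each scalar polynomial in its curvature tensor is bounded. If $e=0$, it is vacuum outside the cores.
\end{theorem}

Very little about the Kerr geometry enters the proof. Call a metric on $\R\times X$ \emph{stationary} if the generator $\partial_t$ of translations is a timelike Killing field, and let $\mathbb{B}_\rho\subset\R^3$ be the open ball of radius $\rho$. We deduce Theorem \ref{thm:main} from the following statement, which says that the energy conditions place no restriction on filling in a stationary world tube.

\begin{theorem}\label{thm:fill}
Let $g$ be a stationary metric on $\R\times(\mathbb{B}_2\setminus\overline{\mathbb{B}}_1)$ satisfying the dominant and strong energy conditions, and let $1<\rho<2$. Then there is a stationary metric on $\R\times \mathbb{B}_2$ which satisfies both conditions and agrees with $g$ on $\{|x|\geq\rho\}$.
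\end{theorem}

The proof has two parts. We first bend the metric along a timelike hypersurface so that the jump in the second fundamental form is a shell of dust, and we smooth the resulting crease. This produces a thin layer in which the energy conditions hold with room to spare. We then continue the metric inward in an arbitrary way, and repair the energy conditions by giving $\partial_t$ a very large twist.

That a large twist helps is visible in G\"odel's universe \cite{Godel}. Nardmann \cite{Nardmann} used it to produce metrics satisfying both energy conditions on a given compact set, without control of these conditions outside the set. Here the twist must be switched off across a thin layer, so that the exterior is left exactly unchanged, and a cut-off creates momentum density which would violate the DEC. We avoid this by treating the twist as a magnetic field. By a Runge-type theorem, finitely many dipoles in the layer generate a field which is large inside and tiny outside. Each dipole is then given a smooth center, so small that its energy density dominates its own current.

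\vspace{12pt}

\noindent{\bf Causality.} The cores constructed for Theorem \ref{thm:main} contain closed timelike curves, as does the part of the Kerr spacetime that they replace. Some failure of causality is unavoidable, in the following sense. An \emph{inner region} of a regularization is a component of $N\setminus\{r\geq r_-\}$. A \emph{temporal function} is a smooth function with timelike gradient.

\begin{theorem}\label{thm:obstruction}
Let $W$ be an inner region of a regularization. Suppose that $W$ has a temporal function $\tau$ which satisfies $\chi\tau=1$ and equals $t$ near $r=r_-$. Then the strong energy condition fails somewhere in $W$.
\end{theorem}

This is in the spirit of the Hawking--Penrose theorem \cite{HP}, which does not apply directly since the generic condition fails along the horizon generators. If the SEC is given up, as in the spherically symmetric models, then rotation and the DEC are compatible with causality.

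\begin{theorem}\label{thm:causal}
Let $\frac{\sqrt3}{2}M<|e|<M$. There are $a_0>0$ and $r_0>0$ such that, for every $|a|<a_0$, Kerr--Newman has an axisymmetric regularization at radius $r_0$ which satisfies the dominant energy condition at every point, is geodesically complete, and has no closed causal curves.
\end{theorem}

We do not know whether the uncharged Kerr black hole has a causal regularization satisfying the DEC. Throughout, matter is described only by its stress-energy tensor. We do not impose an equation of state, and we make no claim about dynamical stability.

\vspace{12pt}

\noindent{\bf Sources without horizons.} The same method gives smooth sources for Kerr--Newman exteriors. The surface of the source may be arbitrarily close to the outer horizon, or to the disk $r=0$ when there is no horizon.

\begin{corollary}\label{cor:source}
Let $M>0$, let $a,e\in\R$, and let $r_0>0$ be such that $\Delta>0$ on $[r_0,\infty)$. Then the metric \eqref{eq:KN} on $\{r\geq r_0\}$ extends to a smooth geodesically complete metric on $\R^4$ satisfying the dominant and strong energy conditions.
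\end{corollary}

\vspace{12pt}

\noindent{\bf Organization.} Section 2 collects the required facts about the energy conditions, stationary metrics and the Kerr--Newman extension. Section 3 treats the smoothing of timelike creases. The twist is constructed in Section 4, which ends with the proof of Theorem \ref{thm:fill}. Geodesic completeness and Theorem \ref{thm:main} are the subject of Section 5, and the two theorems on causality are proved in Section 6.

\section{Energy Conditions and Stationary Metrics}

\subsection{The energy cones}
We identify a symmetric $2$-tensor with its matrix in an orthonormal frame $\{e_0,\dots,e_3\}$ with $e_0$ timelike, and use the Euclidean norm on matrices. Let $\cD$ be the set of $T$ with $T(X,Y)\geq0$ for all future causal $X$, $Y$. Let $\cS$ be the set of $T\in\cD$ for which $T-\frac12(\tr T)g$ is nonnegative on causal vectors. Both sets are closed, convex, Lorentz invariant cones. The DEC means that $G\in\cD$, and the two conditions together mean that $G\in\cS$. For $T=\diag(\mu,p_1,p_2,p_3)$ we have
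\begin{equation}\label{eq:diag}
\begin{split}
T\in\inte\cD&\iff \mu>|p_i|\ \text{ for all } i,\\
T\in\inte\cS&\iff T\in\inte\cD\ \text{ and }\ \mu+p_1+p_2+p_3>0.
\end{split}
\end{equation}
In particular the dust tensor $u\otimes u$, with $u$ a unit timelike covector, lies in $\inte\cS$. Hence, for $T$ in a bounded set, $T+\Lambda u\otimes u\in\inte\cS$ once $\Lambda$ is large. Note also that if a convex cone contains balls of radii $d_1$ and $d_2$ about $T_1$ and $T_2$, then it contains the ball of radius $d_1+d_2$ about $T_1+T_2$.

\subsection{The twist}
A stationary metric on $\R\times X$, where $X$ is an oriented $3$-manifold, can be written as
\begin{equation}\label{eq:stat}
g=-V^2(dt+A)^2+h.
\end{equation}
Here $V>0$ is a function, $A$ is a $1$-form and $h$ is a Riemannian metric on $X$. Let $B$ be the vector field dual to $*_hdA$. We use the frame consisting of $e_0=V^{-1}\partial_t$ and the lifts to $\ker(dt+A)$ of an $h$-orthonormal frame. The standard formulas for the Ricci tensor of \eqref{eq:stat}, see \cite[\S95]{LL}, give
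\begin{equation}\label{eq:Einstein}
\begin{split}
G_{00}&=\tfrac12R_h+\tfrac34V^2|B|^2,\qquad\qquad G_{0i}=-\tfrac12V^{-2}\curl(V^3B)_i,\\
G_{ij}&=G(h)_{ij}-V^{-1}\left(\nabla_i\nabla_jV-(\Delta_hV)h_{ij}\right)+\tfrac14V^2\left(|B|^2h_{ij}-2B_iB_j\right).
\end{split}
\end{equation}
Let $Q(B)$ denote the part of \eqref{eq:Einstein} which is quadratic in $B$. If $e_1$ points along $B$, then
\begin{equation}\label{eq:Q}
Q(B)=\tfrac14V^2|B|^2\diag(3,-1,1,1),
\end{equation}
and this lies in $\inte\cS$ when $B\neq0$. Set $E=G-Q(B)$. We call a point of $X$ \emph{robust} if $E\in\inte\cS$ there. This is an open condition, and it implies that $G\in\inte\cS$.

Now let $F$ be a closed $2$-form on an open subset of $X$, and let $b$ be the vector field dual to $*_hF$. Replace $A$ by $A+\alpha$, where $\alpha$ is a local primitive of $F$. By \eqref{eq:Einstein}, the Einstein tensor of the new metric, in its own frame, is
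\begin{equation}\label{eq:GF}
G_F=E+Q(B+b)+J(b).
\end{equation}
The only nonzero entries of the symmetric matrix $J(b)$ are $J_{0i}=J_{i0}=-\frac12V^{-2}\curl(V^3b)_i$. Observe that $G_F$ depends continuously on the $1$-jet of $F$.

\begin{lemma}\label{lem:pointwise}
Let $Y\subset X$ be compact. There are constants $\delta,R>0$, independent of $F$, with the following properties.
\begin{enumerate}[label=(\roman*), topsep=3pt, itemsep=0ex]
\item $G_F\in\inte\cS$ at each point of $Y$ where $|b|\geq R$ and $|J(b)|\leq\delta|b|^2$.
\item If all points of $Y$ are robust, then $G_F\in\inte\cS$ at each point of $Y$ where $|J(b)|\leq\delta(1+|b|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:Q} there is $c>0$ such that, on $Y$, the cone $\cS$ contains the ball of radius $c|B+b|^2$ about $Q(B+b)$. Since $E$ and $B$ are bounded on $Y$, this radius exceeds $|E|+\frac c8|b|^2$ when $|b|$ is large, which proves (i). In case (ii), $\cS$ also contains a ball of fixed radius $d>0$ about $E$. It therefore contains the ball of radius $d+c|B+b|^2$ about $E+Q(B+b)$. For small $\delta$ this radius is at least $2\delta(1+|b|^2)$.
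\end{proof}

\subsection{The Kerr--Newman extension}
We take $N_0$ to be the infinite chain of blocks constructed in \cite{BL,Carter}. When $a^2+e^2>M^2$ it consists of a single block. The following properties are due to Carter \cite{Carter}; see O'Neill \cite{ONeill} for a detailed account when $e=0$.
\begin{enumerate}[label=(K\arabic*), topsep=3pt, itemsep=0ex]
\item The function $r$ and the Killing fields $\partial_t$, $\partial_\phi$ are smooth on all of $N_0$. On each component of $\{\Delta\neq0\}$, called a \emph{block}, the metric has the form \eqref{eq:KN}.
\item A geodesic $\sigma:[0,T)\to N_0$ with $T<\infty$, along which $r$ is bounded below by a positive constant, extends beyond $T$.
\item The set $\{\Delta=0\}$ is a union of null hypersurfaces without closed generators. Each of them separates $N_0$ into a past side and a future side.
\end{enumerate}
The Einstein tensor of $g_0$ is that of a Maxwell field, so it lies in $\cS$. It is positive on timelike vectors if $e\neq0$. We will also need the formula
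\begin{equation}\label{eq:gtt}
g_0(\nabla t,\nabla t)=-\frac{(r^2+a^2)^2-\Delta a^2\sin^2\theta}{\varrho^2\Delta}=-\frac{(r^2+a^2)\varrho^2+(2Mr-e^2)a^2\sin^2\theta}{\varrho^2\Delta}.
\end{equation}

\section{Timelike Creases}

Consider two stationary metrics $g_\pm=ds^2+\gamma_\pm(s)$ on $\R\times S^2\times(-s_0,s_0)$. Here $\gamma_\pm(s)$ are Lorentzian metrics on $\R\times S^2$ with $\gamma_+(0)=\gamma_-(0)=\gamma$, so that $q=s^{-1}(\gamma_+-\gamma_-)$ is smooth. For a metric $ds^2+\gamma(s)$, the part of the Einstein tensor containing $\partial_s^2\gamma$ is $\mathsf{L}_{\gamma(s)}(\partial_s^2\gamma)$, where
\begin{equation}\label{eq:symbol}
\mathsf{L}_\gamma(k)=-\tfrac12\left(k-(\tr_\gamma k)\gamma\right)
\end{equation}
is regarded as a spacetime tensor with no $ds$ components. If we use $g_-$ for $s\leq0$ and $g_+$ for $s\geq0$, we obtain a Lipschitz metric with a crease along $s=0$. The crease carries Israel's surface stress tensor \cite{Israel66}
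\begin{equation}
S=\mathsf{L}_\gamma(q|_{s=0}).
\end{equation}

\subsection{Smoothing}
The next lemma is a Lorentzian relative of Miao's smoothing of corners \cite{Miao}. It is important that the energy conditions need not be strict on either side, since one side will be vacuum.

\begin{lemma}\label{lem:smooth}
Let $\cC$ be $\cD$ or $\cS$. Suppose that $G(g_\pm)\in\cC$ for $|s|<s_0$ and that $S\in\inte\cC$. Then for all small $\varepsilon>0$ there is a smooth stationary metric $g_\varepsilon$ with $G(g_\varepsilon)\in\cC$, which equals $g_-$ for $s\leq-\varepsilon$ and $g_+$ for $s\geq\varepsilon$. It differs from $g_+$ by $O(\varepsilon)$ for $|s|\leq\varepsilon$, and it is axisymmetric if $g_\pm$ are.
\end{lemma}

\begin{proof}
Choose a smooth even function $w$ with $\int w=1$ which is positive on $(-1,1)$, zero elsewhere, and nondecreasing on $[-1,0]$. Put $\Phi(x)=\int_{-\infty}^x(x-y)w(y)\,dy$. Then $\Phi''=w$, $\Phi(x)=0$ for $x\leq-1$, and $\Phi(x)=x+\Phi(-x)$. On $[-1,0]$, monotonicity gives $0\leq\Phi\leq\Phi'\leq w$. Since $\Phi'(1-\Phi')$ and $\Phi-x\Phi'$ are even, it follows that
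\begin{equation}\label{eq:profile}
0\leq\Phi'(1-\Phi')\leq w,\qquad\qquad |\Phi-x\Phi'|\leq 2w .
\end{equation}
Define $\psi(s)=\varepsilon\Phi(s/\varepsilon)$ and $g_\varepsilon=g_-+\psi(s)q$. Only the condition $G(g_\varepsilon)\in\cC$ for $|s|<\varepsilon$ requires proof.

Cover $S^2$ by finitely many compact coordinate patches. On each of them, apply the Gram--Schmidt process to the coordinate frame, starting with $\partial_t$. The matrix $\mathbf G$ of the Einstein tensor in the resulting frame is a smooth function of the $2$-jet of the metric, and is affine in the second derivatives. Fix a point with $|s|<\varepsilon$, and consider the numbers
\[
\vartheta=\psi'(s)\in[0,1],\qquad\qquad \eta=\psi(s)-s\psi'(s).
\]
Let $g^\vartheta=(1-\vartheta)g_-+\vartheta g_+=g_-+\vartheta sq$, where $\vartheta$ is now held constant. At the given point, the $2$-jet of $g_\varepsilon$ is the sum of the $2$-jet of $g^\vartheta+\eta q$ and the single further term $\psi''q$ in the $\partial_s^2$ derivative. Hence
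\[
\mathbf G(g_\varepsilon)=\mathbf G(g^\vartheta)+O(|\eta|)+\psi''\left(S+O(\varepsilon)\right).
\]
The function $\vartheta\mapsto\mathbf G(g^\vartheta)$ has uniformly bounded second derivative, so it differs from its linear interpolant on $[0,1]$ by $O(\vartheta(1-\vartheta))$. By \eqref{eq:profile} we have $\vartheta(1-\vartheta)\leq\varepsilon\psi''$ and $|\eta|\leq2\varepsilon^2\psi''$. Therefore
\begin{equation}
\mathbf G(g_\varepsilon)=(1-\vartheta)\mathbf G(g_-)+\vartheta\,\mathbf G(g_+)+\psi''\left(S+O(\varepsilon)\right),
\end{equation}
with constants that are uniform by stationarity and compactness. For small $\varepsilon$, all three terms lie in $\cC$.
\end{proof}

\subsection{A robust layer}
We now bend a given metric so as to create robust points.

\begin{lemma}\label{lem:layer}
Let $g_+=ds^2+\gamma_+(s)$ be stationary. There is a stationary metric $g_-=ds^2+\gamma_-(s)$, defined near $s=0$, such that $\gamma_-(0)=\gamma_+(0)$, $S\in\inte\cS$, and every point with $s=0$ is robust for $g_-$.
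\end{lemma}

\begin{proof}
Let $\gamma=\gamma_+(0)$, let $u$ be the $\gamma$-unit covector dual to the direction of $\partial_t$, and set $q_0=-\gamma-2u\otimes u$. Then $\tr_\gamma q_0=-1$, and so $\mathsf{L}_\gamma(q_0)=u\otimes u$. Define
\[
\gamma_-(s)=\gamma_+(s)-sq_0+\tfrac12\Lambda s^2q_0 .
\]
The surface tensor is $S=u\otimes u\in\inte\cS$. Along $s=0$ the $1$-jet of $g_-$ does not depend on $\Lambda$, and hence neither does $Q(B)$. By \eqref{eq:symbol}, we have $E=E|_{\Lambda=0}+\Lambda u\otimes u$ there. This lies in $\inte\cS$ for large $\Lambda$.
\end{proof}

\section{Existence of Stationary Fill-ins}

Theorem \ref{thm:fill} will follow from the previous section and the next proposition. Note that it assumes no energy condition away from the boundary.

\begin{proposition}\label{prop:twist}
Let $\Omega\subset\R^3$ be a closed ball. Let $g$ be a stationary metric on $\R\times\Omega$ for which every point of $\partial\Omega$ is robust. Then there is a stationary metric $g'$ on $\R\times\Omega$ which equals $g$ near the boundary and satisfies $G(g')\in\inte\cS$ everywhere.
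\end{proposition}

Write $g$ as in \eqref{eq:stat}. Choose a concentric closed ball $K\subset\inte\Omega$ such that all points of $\Omega\setminus\inte K$ are robust. Choose a concentric closed spherical shell $Z\subset\inte\Omega\setminus K$, and let $O$ be the open shell between $K$ and $Z$. Consider the symmetric elliptic operator
\[
Lv=\operatorname{div}_h(V^{-3}\nabla v),
\]
and let $\mathcal G(x,y)$ be its Dirichlet Green's function on $\Omega$. Wherever $Lv=0$, the $2$-form
\[
F_v=V^{-3}*_hdv
\]
is closed, and its dual vector field $b=V^{-3}\nabla v$ satisfies $J(b)=0$. A \emph{dipole potential} is a finite sum of functions $x\mapsto\langle\xi,\nabla_y\mathcal G(x,y)\rangle$ with $y\in O$ and $\xi\in T_y\Omega$. The flux of the corresponding $2$-form through a small sphere about a pole is zero, because it is the derivative in $y$ of a constant.

The second part of the following lemma is a form of the Runge approximation theorem of Lax and Malgrange \cite{Lax,Malgrange}.

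\begin{lemma}\label{lem:runge}
Dipole potentials have the following properties.
\begin{enumerate}[label=(\roman*), topsep=3pt, itemsep=0ex]
\item There is a dipole potential $v_0$ whose critical points in $K$ are all nondegenerate.
\item If $Lv=0$ near $K$, then there are dipole potentials $v_j$ with $v_j\to v$ in $C^\infty(K)$ and $v_j\to0$ in $C^\infty(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We claim that the differentials of dipole potentials span $T^*_x\Omega$ for each $x\in K$. Otherwise there is $\xi\neq0$ such that the function $y\mapsto\langle\xi,\nabla_x\mathcal G(x,y)\rangle$ is constant on $O$. By unique continuation \cite{Aronszajn} it is then constant on $\inte\Omega\setminus\{x\}$. This is impossible, since it is unbounded near $x$.

By compactness there are dipole potentials $v^1,\dots,v^N$ whose differentials span at each point of a neighborhood of $K$. The map $(x,c)\mapsto\sum_k c_k\,dv^k(x)$ is then transverse to the zero section. By Sard's theorem, $v_0=\sum_k c_kv^k$ has the required property for almost every $c\in\R^N$.

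(ii) Let $\mu=\mu_K+\mu_Z$ be a distribution supported in $K\cup Z$ which annihilates all dipole potentials. By the Hahn--Banach theorem it suffices to show that $\mu_K(v)=0$. Let $f=\mathcal G\mu$, so that $Lf=\mu$. The hypothesis says that $\nabla f=0$ on $O$, so $f$ equals a constant $c$ there. Thus $f-c$, restricted to the open ball $K\cup O$, is a distribution $f_1$ supported in $K$, and $Lf_1=\mu_K$. Consequently $\mu_K(v)=f_1(Lv)=0$.
\end{proof}

We will twice use the following fact. On a closed spherical shell, $d$ maps the smooth $1$-forms onto the closed $2$-forms with zero flux. By the open mapping theorem, a sequence of such $2$-forms tending to $0$ in $C^\infty$ has primitives tending to $0$ in $C^\infty$. The first application is to remove the poles.

\begin{lemma}\label{lem:pole}
Let $y$ be a pole of a dipole potential $v$, and let $\delta>0$. For all small $\varepsilon>0$ there is a smooth closed $2$-form on the geodesic ball of radius $2\varepsilon$ about $y$ which equals $F_v$ near the boundary, and whose dual vector field satisfies $|J(b)|\leq\delta|b|^2$.
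\end{lemma}

\begin{proof}
Use normal coordinates $x$ centered at $y$, and let $\iota_\varepsilon(z)=\varepsilon z$. The leading singularity of $\mathcal G$ is a multiple of the Euclidean one. Hence $\varepsilon^2\iota_\varepsilon^*v$ converges in $C^\infty_{loc}(\R^3\setminus\{0\})$ to a nonzero Euclidean dipole potential. It follows that $\varepsilon\,\iota_\varepsilon^*F_v$ converges to the flux form of the field
\[
D(z)=\curl\frac{m\times z}{|z|^3}=\frac{3(m\cdot z)z-|z|^2m}{|z|^5}
\]
for some $m\neq0$. This field has no zeros.

Choose smooth radial functions $f$ and $k$ on $\R^3$ as follows. The function $f$ is positive, and equals $|z|^{-3}$ for $|z|\geq1$. The function $k$ is positive for $|z|<1$, and zero for $|z|\geq1$. The field
\[
U(z)=\curl(f\,m\times z)+k\,m\times z
\]
is smooth and divergence free, and it equals $D$ for $|z|\geq1$. On the axis $\R m$ it equals $2fm\neq0$. Off the axis, the first term lies in the plane spanned by $m$ and $z$, while the second is orthogonal to this plane and is nonzero for $|z|<1$. Thus $U$ has no zeros.

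Let $F_U$ be the Euclidean flux form of $U$. On the shell $1\leq|z|\leq2$ we may write $\varepsilon\,\iota_\varepsilon^*F_v-F_U=d\beta_\varepsilon$, where $\beta_\varepsilon\to0$ in $C^\infty$. Take a cut-off function $\zeta$ which vanishes near $\{|z|\leq1\}$ and equals $1$ near $|z|=2$. Define $F$ on $\{|x|\leq2\varepsilon\}$ by
\[
\varepsilon\,\iota_\varepsilon^*F=F_U+d(\zeta\beta_\varepsilon).
\]
This form is closed and equals $F_v$ near the boundary. The right-hand side converges smoothly to the nowhere vanishing form $F_U$. Therefore $|b|\geq c\varepsilon^{-3}$ and $|J(b)|\leq C\varepsilon^{-4}$, so that $|J(b)|\leq Cc^{-2}\varepsilon^2|b|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twist}]
\emph{Step 1: the zeros of the field.} Let $v_0$ be given by Lemma \ref{lem:runge}(i). It has finitely many critical points in $K$, and those which are not robust lie in $\inte K$. Near each of the latter we replace $V$ and $h$ by
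\[
V^\sharp=(1+\Psi)V,\qquad\qquad h^\sharp=(1-2\Psi)h,
\]
where $\Psi=\Lambda|x|^2$ near the point, in normal coordinates. This does not change the $1$-jet of the metric at the point. By \eqref{eq:Einstein}, it adds $2\Delta_h\Psi=12\Lambda$ to $E_{00}$ there. The other entries of $E$ are unchanged, since the contributions of $V^\sharp$ and $h^\sharp$ to $G_{ij}$ cancel. So the point becomes robust for large $\Lambda$. Having fixed $\Lambda$, we cut off $\Psi$ in a small ball in $\inte K$ which contains no other critical point, so that $|\Psi|<\frac14$.

Call the resulting metric $g^\sharp$. From now on $E$, $J$, $G_F$, robustness and dual vector fields all refer to $g^\sharp$. The operator $L$ and the closed forms $F_v$ are still those defined by $g$. Outside $K$ there is no difference between the two metrics.

\emph{Step 2: a large field on $K$.} Let $b_0$ be dual to $F_{v_0}$. The $1$-form corresponding to $(V^\sharp)^3b_0$ is
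\[
(1+\Psi)^3(1-2\Psi)^{-1/2}\,dv_0 .
\]
Its exterior derivative is $O(|x|^2)$ near each critical point, while $|b_0|\geq c|x|$ by nondegeneracy. Away from the critical points, $|b_0|$ is bounded below on $K$. Hence $|J(b_0)|\leq C|b_0|^2$ on all of $K$, and for $\lambda>0$ we obtain
\[
|J(\lambda b_0)|\leq C\lambda^{-1}|\lambda b_0|^2 .
\]
Apply Lemma \ref{lem:pointwise}(ii) on a compact neighborhood of the critical points consisting of robust points, and Lemma \ref{lem:pointwise}(i) on the rest of $K$. For large $\lambda$ this gives $G_F\in\inte\cS$ on $K$, where $F=\lambda F_{v_0}$. Fix such a $\lambda$. The same conclusion then holds for every closed form which is sufficiently close to $\lambda F_{v_0}$ in $C^1(K)$.

\emph{Step 3: switching the field off.} Let $\delta$ be the constant of Lemma \ref{lem:pointwise}(ii) for $Y=\Omega\setminus\inte K$. By Lemma \ref{lem:runge}(ii), there are dipole potentials $v_j$ converging to $\lambda v_0$ on $K$ and to $0$ on $Z$. By Stokes' theorem, $F_{v_j}$ has zero flux through the spheres of $Z$. Thus $F_{v_j}=d\beta_j$ on $Z$, with $\beta_j\to0$ in $C^\infty(Z)$.

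Let $\zeta$ equal $1$ near the inner boundary of $Z$ and $0$ near its outer boundary. Define $F$ to be $F_{v_j}$ on $K\cup O$, to be $d(\zeta\beta_j)$ on $Z$, and to be zero outside. Fix $j$ so large that $G_F\in\inte\cS$ on $K$ and $|J(b)|\leq\delta$ on $Z$. In $O$, away from the finitely many poles, we have $J(b)=0$.

\emph{Step 4: the poles.} Modify $F$ by Lemma \ref{lem:pole} in disjoint small balls in $O$ about the poles. The result is a smooth closed $2$-form, compactly supported in $\inte\Omega$, which satisfies $|J(b)|\leq\delta(1+|b|^2)$ on $\Omega\setminus\inte K$. Therefore $G_F\in\inte\cS$ on all of $\Omega$. Since $H^2_c(\R^3)=0$, we have $F=d\alpha$ for a $1$-form $\alpha$ compactly supported in $\inte\Omega$. The metric
\[
g'=-(V^\sharp)^2(dt+A+\alpha)^2+h^\sharp
\]
has the required properties.
\end{proof}

\begin{remark}\label{rem:ctc}
When the parameter $\varepsilon$ of Lemma \ref{lem:pole} is small, $g'$ has closed timelike curves. Near a pole there is a loop of length $\ell=O(\varepsilon)$ along which $I=\oint(A+\alpha)\geq c\varepsilon^{-1}$. Lift this loop so that $dt+A+\alpha$ equals $I/\ell$ times arclength. The lift is closed, and it is timelike as soon as $VI>\ell$.
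\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:fill}]
Choose $\rho'\in(1,\rho)$. The hypersurface $\R\times\partial\mathbb{B}_{\rho'}$ is timelike and invariant under $\partial_t$. In Gaussian coordinates about it, with $s$ increasing outward, $g$ takes the form $g_+=ds^2+\gamma_+(s)$. Let $g_-$ be given by Lemma \ref{lem:layer}. Choose $\ell>0$ so small that all points with $|s|\leq2\ell$ are robust for $g_-$ and satisfy $|x|<\rho$. Lemma \ref{lem:smooth}, with $\cC=\cS$ and $\varepsilon<\ell$, joins $g_-$ to $g$ inside $\{|s|<\ell\}$.

The surface $\{s=-\ell\}$ bounds a ball $\Omega$. Write $g_-$ in the form \eqref{eq:stat} near $\partial\Omega$, and extend $V$, $A$ and $h$ over $\Omega$ in any way, keeping $V$ positive and $h$ positive definite. Proposition \ref{prop:twist} replaces this extension with one satisfying both energy conditions, without changing it near $\partial\Omega$.
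\end{proof}

\section{Geodesic Completeness}

Completeness does not depend on the details of the core.

\begin{proposition}\label{prop:complete}
Every regularization of Kerr--Newman is geodesically complete, and each scalar polynomial in its curvature tensor is bounded.
\end{proposition}

\begin{proof}
Choose $r_1\in(r_0,r_-)$ so that $\chi$ is timelike on $\{r_0\leq r\leq r_1\}$, and let $P$ be the union of this set with the cores. The components of $P$ are isometric copies of the product of $\R$ with a closed ball. On $P$ consider the Riemannian metric
\[
\hat g=g+2\,|g(\chi,\chi)|^{-1}\chi^\flat\otimes\chi^\flat .
\]
It is invariant under $\chi$, so each component of $P$ is a complete metric space.

Let $\sigma:[0,T)\to N$ be a geodesic with $T<\infty$. The quantities $g(\sigma',\sigma')$ and $g(\chi,\sigma')$ are constant, and $|g(\chi,\chi)|$ is bounded below on $P$. Therefore $\hat g(\sigma',\sigma')$ is bounded by a fixed constant whenever $\sigma$ is in $P$. In particular, each passage between $r=r_0$ and $r=r_1$ takes at least a fixed amount of affine time, so there are only finitely many such passages.

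It follows that on some final interval $[T',T)$, the geodesic stays either in one component of $P$ or in $\{r\geq r_0\}$. In the first case $(\sigma,\sigma')$ remains in a compact subset of $TN$, so $\sigma$ extends. In the second case, (K2) shows that $\sigma'$ converges to a vector at a point of $\{r\geq r_0\}$. This point belongs to $N$, so again $\sigma$ extends.

A curvature scalar is invariant under $\chi$, and is therefore bounded on $P$. On $\{r\geq r_0\}$ it is a continuous function of $r$ and $\theta$ which remains bounded as $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:source}]
Let $\omega=a/(r_0^2+a^2)$ and $\chi=\partial_t+\omega\partial_\phi$. On $r=r_0$ the second term of \eqref{eq:KN} vanishes on $\chi$, and so
\[
g_0(\chi,\chi)=-\frac{\Delta\varrho^2}{(r_0^2+a^2)^2}<0 .
\]
Thus $\chi$ is timelike for $r$ near $r_0$. In the coordinates $(t,r,\theta,\phi-\omega t)$ it generates the translations of $t$. Theorem \ref{thm:fill} now provides a core which satisfies both energy conditions and joins smoothly to $g_0$ on $\{r\geq r_0\}$.

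Insert a copy of this core in place of each component of $\{r<r_0\}$. By (K1) the Killing field $\chi$ extends to the resulting manifold. The time orientation extends as well, because $\chi$ is timelike on the cores. Theorem \ref{thm:main} follows from Proposition \ref{prop:complete}.

For the corollary, attach a single core to the region $\{r\geq r_0\}$ of \eqref{eq:KN}. The proof of Proposition \ref{prop:complete} applies with any $r_1>r_0$ sufficiently close to $r_0$.
\end{proof}

\section{Causality}

We begin with the causal examples. As in \cite{LZ,UY}, the starting point is a de Sitter core. It is first deformed so that the DEC holds strictly, both in the core and on the crease. A strict inequality survives an exact rotation, and Lemma \ref{lem:smooth} then removes the crease.

\begin{proof}[Proof of Theorem \ref{thm:causal}]
First let $a=0$, and put $f=1-2M/r+e^2/r^2$. At $r=2e^2/3M<M$ we have $f=1-3M^2/4e^2>0$, so this radius is less than $r_-$. Fix radii
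\[
\frac{2e^2}{3M}<r_*<r_0<r_- .
\]
Set $x=\sqrt{f(r_*)}$ and $w=-\frac12r_*f'(r_*)$. Then
\[
w=\frac{e^2}{r_*^2}-\frac{M}{r_*}>0,\qquad\qquad 1-x^2-w=\frac{3M}{r_*}-\frac{2e^2}{r_*^2}>0,
\]
where the first inequality uses $r_-=e^2/r_+<e^2/M$. Hence there is $y\in(x,1)$ with $(1-y^2)/y=w/x$.

Define $l>r_*$ by $1-r_*^2/l^2=y^2$, and let $\nu=\sqrt{1-r^2/l^2}$. For $\kappa\geq0$, consider the smooth static metric
\[
g_\kappa=-x^2\left(\frac{\kappa+\nu}{\kappa+y}\right)^2dt^2+\frac{dr^2}{\nu^2}+r^2g_{S^2}
\]
over the ball $r<l$. It induces the same metric as $g_0$ on $r=r_*$. By \eqref{eq:Einstein}, its Einstein tensor is $\diag(\mu,p,p,p)$ with
\[
\mu=\frac{3}{l^2},\qquad\qquad p=-\frac1{l^2}\left(1+\frac{2\nu}{\kappa+\nu}\right).
\]
This lies in $\inte\cD$ when $\kappa>0$.

Now use $g_\kappa$ inside $r=r_*$ and $g_0$ outside. The jumps in the timelike and angular principal curvatures of the hypersurface $r=r_*$ are
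\[
j_0=\frac1{r_*}\left(\frac{1-y^2}{\kappa+y}-\frac wx\right),\qquad\qquad j_1=\frac{x-y}{r_*}<0 .
\]
By \eqref{eq:symbol}, the surface tensor is $S=\diag(-2j_1,\,0,\,j_0+j_1,\,j_0+j_1)$. When $\kappa=0$ we have $j_0=0$, so $S\in\inte\cD$ by \eqref{eq:diag}. Fix $\kappa>0$ so small that this remains true.

Next let $a$ be small. Write Kerr--Newman as $ds^2+\gamma_a(s)$ in Gaussian coordinates about $r=r_*$, and identify $s$ with the corresponding Gaussian coordinate of $g_\kappa$. The normal geodesics have constant $t$ and $\phi$, so these coordinates are unchanged. Let $\zeta(s)$ be a cut-off function which equals $1$ near $s=0$ and is supported in a small collar, and put
\[
g_-=g_\kappa+\zeta(s)\left(\gamma_a(0)-\gamma_0(0)\right).
\]
This metric is axisymmetric and invariant under $\partial_t$. It induces $\gamma_a(0)$ on $s=0$, and it converges smoothly to $g_\kappa$ as $a\to0$. Hence for small $a$, the Einstein tensor of $g_-$ and the surface tensor both lie in $\inte\cD$. Moreover, $\partial_t$ and $\nabla t$ are timelike for $g_-$, and also for Kerr--Newman on a neighborhood of $\{r_*\leq r\leq r_0\}$.

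Lemma \ref{lem:smooth}, with $\cC=\cD$, smooths the crease inside $\{r<r_0\}$. For small $\varepsilon$, both $\partial_t$ and $\nabla t$ remain timelike. We obtain an axisymmetric regularization with $\chi=\partial_t$ which satisfies the DEC. It is complete by Proposition \ref{prop:complete}.

It remains to exclude closed causal curves. Inserting the cores does not affect (K3). A future causal curve cannot pass from the future side of a horizon to that horizon, nor from the horizon to its past side. A closed causal curve meeting a horizon would therefore be a closed generator, and there are none. So any closed causal curve lies in a single block, where an inner block is understood to include its core.

Each of these regions has a temporal function. Where $\Delta<0$ we may take $r$. Where $\Delta>0$ we may take $t$, by the previous paragraphs and by \eqref{eq:gtt}, since $2Mr>e^2$ for $r\geq r_*$.
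\end{proof}

The obstruction relies on Galloway's form of the Lorentzian splitting theorem \cite{Galloway}. It states that a connected globally hyperbolic spacetime which satisfies the SEC and contains a complete timelike line is isometric to a product $(\R\times X,-d\tau^2+h)$ with $h$ Riemannian. Here a line is a geodesic which maximizes length between any two of its points.

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Orient time on $W$ so that $\tau$ increases to the future, and let $n=|g(\nabla\tau,\nabla\tau)|^{-1/2}$. This function is invariant under the flow $\varphi_T$ of $\chi$. By \eqref{eq:gtt} it tends to $0$ as $r\to r_-$. Hence the sets $\{n\geq c\}$ with $c>0$ are compact modulo the flow.

Near $r=r_-$, a causal curve satisfies $\varrho^2\Delta^{-1}dr^2\leq n^2d\tau^2$, and so $|dr/d\tau|\leq C\Delta$. Since $\int dr/\Delta$ diverges at $r_-$, a causal curve in $W$ stays in a compact set on every bounded interval of $\tau$. It follows that the level sets of $\tau$ are Cauchy surfaces, and $W$ is globally hyperbolic.

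Fix a point $p$ in the core, and let $c=|g(\chi,\chi)(p)|^{1/2}$. The orbit from $p$ to $\varphi_T(p)$ is timelike and has length $cT$. These two points are therefore joined in $W$ by a maximizing unit speed geodesic $\sigma_T$ of length at least $cT$. As $\tau$ increases by $T$ along $\sigma_T$, there is a point in its middle third at which $d\tau(\sigma_T')\leq3/c$. The reverse Cauchy--Schwarz inequality gives $d\tau(\sigma_T')\geq1/n$, so $n\geq c/3$ at this point. The tangent vectors of the $\sigma_T$ at these points thus lie in a set which is compact modulo the flow.

Translate by the flow and let $T\to\infty$ along a subsequence. By Proposition \ref{prop:complete}, the geodesics converge to a timelike geodesic $\sigma:\R\to N$, which lies in the closure of $W$. A timelike curve through a point of the inner horizon leaves this closure, so $\sigma$ lies in $W$. The Lorentzian distance of $W$ is continuous, and hence $\sigma$ is a complete timelike line in $W$.

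If the SEC held on $W$, then $W$ would split as a product. The Ricci tensor would vanish on a timelike vector at each point of $\{r_0<r<r_-\}$, which forces $e=0$. The three-dimensional factor would then be Ricci flat over this region, and hence flat. This is impossible, since the Kerr metric with $M>0$ is not flat.
\end{proof}

\end{document}
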